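# Logarithmic duality for free divisors can be checked off the divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the duality theorem of Calderón Moreno and Narváez Macarro for integrable logarithmic connections along an arbitrary free divisor. One explicit pairing identifies the two sides term by term. Its compatibility with the differentials is an identity between differential operators, so it can be checked outside the divisor. There it reduces to the vanishing of an $(n+1)$-vector in dimension $n$.

## 1. The theorem

Let $X$ be a complex manifold of dimension $n$. Write $\mathcal O$, $\mathcal D$ and $\omega$ for its sheaves of holomorphic functions, differential operators and $n$-forms. Unlabelled tensor products are over $\mathcal O$.

Let $D\subset X$ be a reduced divisor with ideal $I$, and put $U=X\setminus D$. We assume that $D$ is *free*: the sheaf $L=\operatorname{Der}(\log D)$ of vector fields preserving $I$ is locally free, necessarily of rank $n$. Let $\mathcal V=\mathcal D(\log D)\subset\mathcal D$ be the ring of operators preserving every power of $I$.

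An *integrable logarithmic connection* is a left $\mathcal V$-module $E$ that is locally free of finite rank over $\mathcal O$. Its twisted dual is the integrable logarithmic connection
$$
E'=E^*(D)=\mathcal Hom_{\mathcal O}(E,\mathcal O(D)),\qquad
(\theta\varphi)(e)=\theta(\varphi(e))-\varphi(\theta e)\quad(\theta\in L).
$$

**Theorem** ([CN, Théorème 3.1.1 and Corollaire 3.1.2]). *For every free divisor $D$ and every integrable logarithmic connection $E$, there is an isomorphism, natural in $E$,*
$$
R\mathcal Hom_{\mathcal D}\bigl(\mathcal D\otimes^{\mathbf L}_{\mathcal V}E,\ \mathcal D\bigr)\ \simeq\
\omega\otimes\bigl(\mathcal D\otimes^{\mathbf L}_{\mathcal V}E^*(D)\bigr)[-n]
$$
*in the derived category of right $\mathcal D$-modules on $X$. Equivalently, if $\mathbb D$ is the duality functor for left $\mathcal D$-modules,*
$$
\mathbb D\bigl(\mathcal D\otimes^{\mathbf L}_{\mathcal V}E\bigr)\simeq \mathcal D\otimes^{\mathbf L}_{\mathcal V}E^*(D).
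$$

No Koszul, Spencer or holonomicity hypothesis is made.

### Earlier proofs

Esnault and Viehweg [EV, Appendix A] studied logarithmic duality for normal crossings. Castro-Jiménez and Ucha [CU] proved the case $E=\mathcal O$ for divisors of Spencer type, by a local computation with determinants and structure functions.

The general theorem is due to Calderón Moreno and Narváez Macarro [CN]. Their proof has four ingredients:

1. the logarithmic Spencer resolution;
2. a calculus of tensor products and Hom sheaves of left modules, right modules and bimodules over $\mathcal V$;
3. the computation of $\mathcal Ext^\bullet_{\mathcal V}(E,\mathcal V)$ in terms of the dualizing module $\omega(\log D)$, as in [Ch, H];
4. a mixed associativity law for tensor products over $\mathcal O$ and $\mathcal V$.

Narváez Macarro [N, Appendix A] simplified the proof of the associativity law (Theorem A.11). He kept this plan, and carried it out for Lie–Rinehart algebras and complexes of modules (Theorem A.32).

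Görlach and Sevenheck [GS, §2] approach duality for Lie algebroids through a self-duality of Chevalley–Eilenberg complexes. Theirs is the approach closest to ours. They leave the compatibility with the differentials as "a tedious, yet straightforward exercise", and then use several lemmas on side-changing for bimodules.

### What is new

The contribution of this note is the proof. It uses ingredient 1 and dispenses with ingredients 2, 3 and 4. They are replaced by one formula, (4) below, and one line of exterior algebra, (7).

The formula compares two complexes of locally free $\mathcal D$-modules, so its compatibility with the differentials can be tested on $U$. There we can use commuting vector fields and horizontal sections, and all Lie brackets and connection coefficients disappear. This removes the computation in [CU] and, for free divisors, the exercise and the bimodule lemmas in [GS]. The argument uses that $L$ is the tangent sheaf on a dense open set. We make no claim about general Lie algebroids.

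Transposition is the classical way to dualize induced $\mathcal D$-modules; see M. Saito [MS]. The resolution in Step 1 is standard [R, C, CN], and we include its proof. No result of [CN], [N] or [GS] is assumed.

## 2. Background

We use three textbook facts about ordinary $\mathcal D$-modules (see [B, Chapter I]).

* An integrable connection without poles has local bases of horizontal sections.
* For a $\mathcal D$-module and arbitrary vector fields, formula (2) below defines a complex, the ordinary Spencer complex.
* In coordinates $x_1,\dots,x_n$, *transposition* is the anti-involution $P\mapsto P^t$ of $\mathcal D$ that fixes functions and sends $\partial_i$ to $-\partial_i$. Put $\mu=dx_1\wedge\dots\wedge dx_n$. For a left $\mathcal D$-module $M$, the right action on $\omega\otimes M$ is
$$
(\mu\otimes m)\,P=\mu\otimes P^t m. \tag{1}
$$

We also use the two basic facts about free divisors.

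**(A)** (K. Saito [KS].) *If $\delta_1,\dots,\delta_n$ is a local basis of $L$, then $\mu(\delta_1\wedge\dots\wedge\delta_n)$ is a reduced equation of $D$.*

**(B)** (Calderón Moreno [C].) *For the order filtration $F$, one has $\operatorname{gr}\mathcal V=\operatorname{Sym}L$. In particular, $\mathcal O$ and $L$ generate $\mathcal V$.*

For completeness, here is the usual argument by extension in codimension two (compare [Sc]).

*Proof of (A) and (B).* The locally free sheaf $\operatorname{Sym}^mL$ embeds in $\operatorname{gr}_m\mathcal D$, because it does so on $U$. Its image lies in $\operatorname{gr}_m\mathcal V$. Both assertions are clear on $U$.

Near a smooth point of $D$, take coordinates with $D=\{x_1=0\}$. Then $L$ has the basis $x_1\partial_1,\partial_2,\dots,\partial_n$. If $P=\sum a_\alpha\partial^\alpha$ lies in $\mathcal V$, then $x_1^{\alpha_1}$ divides $P(x^\alpha)$. By induction on $|\alpha|$, it divides $a_\alpha$. So (A) and (B) hold outside $\operatorname{Sing}D$, which has codimension at least two in $X$.

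Now apply Hartogs' theorem. The order $m$ symbol of a section of $F_m\mathcal V$ lies in the locally free sheaf $\operatorname{Sym}^mL$ off $\operatorname{Sing}D$, hence everywhere. For a reduced equation $f$ of $D$, the function $\mu(\delta_1\wedge\dots\wedge\delta_n)/f$ is a unit off $\operatorname{Sing}D$, hence everywhere. ∎

## 3. Proof of the theorem

### Step 1. The Spencer resolution

Place $\mathrm{Sp}_k(E)=\mathcal V\otimes\bigwedge^kL\otimes E$ in degree $-k$. For $\xi=\theta_1\wedge\dots\wedge\theta_k$, let $\xi_i$ and $\xi_{ij}$ denote $\xi$ with the indicated factors omitted. Put
$$
\begin{aligned}
d(P\otimes\xi\otimes e)={}&\sum_i(-1)^{i-1}\bigl(P\theta_i\otimes\xi_i\otimes e-P\otimes\xi_i\otimes\theta_ie\bigr)\\
&+\sum_{i<j}(-1)^{i+j}P\otimes([\theta_i,\theta_j]\wedge\xi_{ij})\otimes e .
\end{aligned}\tag{2}
$$
On $U$ this is the ordinary Spencer complex. Sections of $\mathrm{Sp}_k(E)$ are locally tuples of differential operators, so they are determined by their restrictions to $U$. Hence $d$ is well defined and $d^2=0$ on all of $X$.

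Augment the complex to $E$ by $P\otimes e\mapsto Pe$. Filter it by
$$
F_m\mathrm{Sp}_k(E)=F_{m-k}\mathcal V\otimes\textstyle\bigwedge^kL\otimes E,\qquad F_{-1}E=0,\quad F_0E=E .
$$
Only the terms of (2) containing $P\theta_i$ survive in the graded complex. By (B), that complex is locally $E$ tensored with the augmented Koszul complex of the variables in a polynomial ring $\mathcal O[\zeta_1,\dots,\zeta_n]$. It is therefore exact. The filtration is exhaustive and vanishes for $m<0$, so $\mathrm{Sp}(E)$ is a locally free resolution of $E$ over $\mathcal V$.

Thus $\mathcal D\otimes^{\mathbf L}_{\mathcal V}E$ is represented by the complex $S(E)$ with terms
$$
S_k(E)=\mathcal D\otimes\textstyle\bigwedge^kL\otimes E
$$
and differential (2). This is a bounded complex of locally free $\mathcal D$-modules of finite rank. It therefore suffices to construct a natural isomorphism of complexes of right $\mathcal D$-modules
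$$
\bigl(\omega\otimes S(E')\bigr)[-n]\ \xrightarrow{\ \sim\ }\ \mathcal Hom_{\mathcal D}(S(E),\mathcal D). \tag{3}
$$

### Step 2. The pairing

Let $p+q=n$. For $a=\xi\otimes e\in\bigwedge^pL\otimes E$, $\ b=\eta\otimes\varphi\in\bigwedge^qL\otimes E'$ and $w\in\omega$, put
$$
\langle a,b\rangle_w=w(\xi\wedge\eta)\,\varphi(e).
$$
Work in a coordinate chart. By (A), $\mu$ maps $\bigwedge^nL$ isomorphically onto $\mathcal O(-D)$, while $E$ and $E'$ are perfectly paired into $\mathcal O(D)$. So $\langle\ ,\ \rangle_\mu$ is a perfect pairing with values in $\mathcal O$. This accounts for the twist by $D$ in the theorem.

Define $B\colon S_p(E)\times S_q(E')\to\mathcal D$ by the product of operators
$$
\boxed{\,B(P\otimes a,\ Q\otimes b)=P\,\langle a,b\rangle_\mu\,Q^t\,}\tag{4}
$$
This is well defined because $(Qg)^t=gQ^t$ for $g\in\mathcal O$. It satisfies
$$
B(Pu,Qv)=P\,B(u,v)\,Q^t. \tag{5}
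$$
By (1) and (5), we obtain a right $\mathcal D$-linear map
$$
\Phi^p\colon\ \omega\otimes S_q(E')\to\mathcal Hom_{\mathcal D}(S_p(E),\mathcal D),\qquad \mu\otimes v\mapsto B(\,\cdot\,,v).
$$

*The map $\Phi^p$ is bijective.* Take local bases $(a_\lambda)$ and $(b_\lambda)$ that are dual for $\langle\ ,\ \rangle_\mu$. Then $\Phi^p$ sends $\mu\otimes\sum Q_\lambda\otimes b_\lambda$ to the homomorphism $1\otimes a_\lambda\mapsto Q_\lambda^t$, and transposition is bijective.

*The map $\Phi^p$ is global and natural.* By (1), the sections $w\otimes1\otimes b$ generate its source as a right $\mathcal D$-module. On these sections it is given by
$$
\Phi^p(w\otimes1\otimes b)(P\otimes a)=P\,\langle a,b\rangle_w .
$$
This formula involves no coordinates and is natural in $E$. So the local maps glue to a natural isomorphism on $X$.

### Step 3. The differentials

We claim that, in any chart,
$$
B(du,v)=(-1)^kB(u,dv)\qquad\text{for } u\in S_k(E),\ v\in S_{n+1-k}(E'). \tag{6}
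$$

Both sides are differential operators with holomorphic coefficients. It therefore suffices to prove (6) near each point of the dense open set $U$. There $\partial_1,\dots,\partial_n$ is a basis of $L$, and $E$ and $E'$ have bases of horizontal sections. By (5) and the $\mathcal D$-linearity of $d$, we may assume that
$$
u=1\otimes\xi\otimes e,\qquad v=1\otimes\eta\otimes\varphi,
$$
where $\xi,\eta$ are wedge products of the $\partial_i$, and $e,\varphi$ are horizontal. In particular, $c=\varphi(e)$ is constant.

Let $\iota_i$ denote contraction with $dx_i$. Formula (2) reduces to
$$
du=\sum_i\partial_i\otimes\iota_i\xi\otimes e,\qquad dv=\sum_i\partial_i\otimes\iota_i\eta\otimes\varphi .
$$
All the pairings that occur are constants, $\partial_i^t=-\partial_i$, and $\iota_i$ is an antiderivation. Hence
$$
\begin{aligned}
B(du,v)-(-1)^kB(u,dv)
&=c\sum_i\mu\bigl(\iota_i\xi\wedge\eta+(-1)^k\,\xi\wedge\iota_i\eta\bigr)\,\partial_i\\
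&=c\sum_i\mu\bigl(\iota_i(\xi\wedge\eta)\bigr)\,\partial_i=0,
\end{aligned}\tag{7}
$$
because $\xi\wedge\eta$ has degree $n+1$. This proves (6).

The differential of $\mathcal Hom_{\mathcal D}(S(E),\mathcal D)$ in degree $p$ is $h\mapsto(-1)^{p+1}h\circ d$. So (6), with $k=p+1$, says that $d\,\Phi^p=\Phi^{p+1}(1\otimes d)$. The shift $[-n]$ multiplies the differential of $\omega\otimes S(E')$ by $(-1)^n$. Therefore the maps $(-1)^{np}\Phi^p$ form the isomorphism (3), and the theorem is proved. ∎

## 4. Two by-products

Two computations that were inputs to earlier proofs now follow from the pairing. Neither was used above.

**The dual over $\mathcal V$.** For $\theta\in L$ we have $\theta^t=-\theta-\operatorname{div}\theta$, so $\mathcal V^t=\mathcal V$ by (B). Hence $B$ restricts to a $\mathcal V$-valued pairing of the subcomplexes $\mathrm{Sp}(E)$ and $\mathrm{Sp}(E')$. Steps 2 and 3 apply unchanged and give
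$$
R\mathcal Hom_{\mathcal V}(E,\mathcal V)\simeq\bigl(\omega\otimes\mathrm{Sp}(E')\bigr)[-n]\simeq\omega\otimes E^*(D)[-n].
$$
This is ingredient 3 of the original proof [CN, Proposition 3.1].

**The identity of Castro-Jiménez and Ucha.** Let $\delta_1,\dots,\delta_n$ be a local basis of $L$, with $[\delta_i,\delta_j]=\sum_kc_{ij}^k\delta_k$. Put $f=\mu(\delta_1\wedge\dots\wedge\delta_n)$. Take
$$
E=\mathcal O,\qquad u=1\otimes(\delta_1\wedge\dots\wedge\delta_n)\otimes1,\qquad v=1\otimes\delta_i\otimes f^{-1}.
$$
Then (6) reads $\delta_i-\sum_jc_{ij}^j=-\bigl(\delta_i+\delta_i(f)/f\bigr)^t$, that is,
$$
\frac{\delta_i(f)}{f}=\operatorname{div}\delta_i+\sum_jc_{ij}^j .
$$
This is the identity that [CU] obtain by expanding determinants.
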